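\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of the Gaussian wave transition\\ for the square grid plus GUE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

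\begin{abstract}
M\'esz\'aros and Vir\'ag found the noise level at which the eigenvectors of a GUE-perturbed discrete torus turn into Gaussian waves. We give a short proof of their theorem on both sides of the transition. It uses no local law, free convolution or stochastic flow.
\end{abstract}

\tableofcontents

\section{Introduction}

The discrete torus has an eigenbasis of plane waves. Noise mixes plane waves of nearly equal energy, and a sum of many plane waves with unrelated phases looks Gaussian. This is the picture behind Berry's random wave model \cite{Berry}. M\'esz\'aros and Vir\'ag \cite{MV} determined how strong a GUE perturbation must be for the picture to hold. Their proof passes through the fine theory of eigenvectors of deformed Wigner matrices.

\begin{question}
Can the transition be derived directly from the symmetries of the noise?
\end{question}

We show that it can. Three objects appear in the statement.

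\medskip

{\bf The Gaussian wave.} For $0<|E|<4$, take the density at $E$ of the matrix-valued spectral measure of the adjacency operator of $\Z^2$, and scale it to have ones on the diagonal. The wave $Z_E$ is the centered, circularly symmetric complex Gaussian process on $\Z^2$ with this covariance. A formula is given in \eqref{e:cov}.

{\bf The noise.} The $N\times N$ GUE matrix $W_N$ is Hermitian, and its entries on and above the diagonal are independent centered Gaussians of variance $1/N$. They are real on the diagonal and circularly symmetric complex above it.

{\bf The torus.} In the adjacency matrix of the $n$-cycle, replace the $(n,1)$ entry by $e^{2\pi ic}$ and the $(1,n)$ entry by $e^{-2\pi ic}$, and call the result $A_{n,c}$. The torus with uniform boundary conditions has adjacency matrix $A_n=A_{n,c_1}\otimes I+I\otimes A_{n,c_2}$, where $(c_1,c_2)$ is uniform on $[0,1]^2$.

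\begin{theorem}[{\cite[Theorem 1]{MV}}]\label{t:main}
Fix $0<|E|<4$, $\gamma>0$ and $0<\delta<\min(\gamma,1)$. Let $W_{n^2}$ be independent of $A_n$, and let $u_1,\dots,u_m$ be the eigenvectors of
\[A_n+n^{-\gamma}W_{n^2}\]
whose eigenvalues lie in $(E\pm n^{-\delta})$. Give them $\ell^2$-norm $n$ and independent uniform phases, and extend them by zero to $\Z^2$. Let $o_n\in\{1,\dots,n\}^2$ be points whose distance from the boundary of the square tends to infinity, and set
\[\Xi_n=\frac1m\sum_{k=1}^m\delta_{u_k(\cdot+o_n)}.\]
\begin{itemize}
\item[(i)] If $\gamma<1$, then $\Xi_n$ converges in probability to the law of $Z_E$.
\item[(ii)] If $\gamma>1$, then the law of $Z_E$ is not a limit point of $\Xi_n$. More precisely, for every $\varepsilon>0$ there is $a>0$ such that for all large $n$,
\[\pr\Big(\frac1m\sum_{k=1}^m\cos\Re u_k(o_n)\le \ev\cos\Re Z_E(0)-a\Big)\ge1-\varepsilon.\]
\end{itemize}
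\end{theorem}

\begin{remark}
Measures on $\C^{\Z^2}$ carry the weak topology, and $\Xi_n$ may be defined arbitrarily on the unlikely event $m=0$. In \cite{MV}, part (i) is stated for sufficiently small $\delta$; here every $\delta<\gamma$ is allowed. The inequality in (ii) rules out convergence in probability along any subsequence, and shows that every subsequential limit in distribution is almost surely different from the law of $Z_E$.
\end{remark}

In \cite{MV}, convergence is deduced from Benigni's theorem \cite{Benigni}, which rests on the eigenvector moment flow \cite{BY} and on local laws \cite{LY}. Non-convergence is deduced from the resolvent flow of \cite{vSW}, a count of close pairs of eigenvalues, and an analysis of local Fourier coefficients. For more recent results on the eigenvectors of a fixed matrix plus mean-field noise, see \cite{CEH}, which proves local laws in great generality, and \cite{FSS}, which uses a saddle point analysis. These methods describe individual eigenvectors. Theorem~\ref{t:main} only concerns most eigenvectors, and for this much less is needed.

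Our main observation is Theorem~\ref{t:mix}. Suppose that we move a small cluster of unperturbed eigenvalues to a single point. The diagonal of the noise hides this move, so the law of the perturbed matrix hardly changes in total variation. After the move, the law is exactly invariant under all rotations of the cluster, which forces the eigenvectors to spread evenly over it. Each cluster is treated separately.

Random rotations within short spectral intervals have been used to construct quantum ergodic or Gaussian eigenbases by Zelditch \cite{Zelditch}, Chatterjee and Galkowski \cite{CG} and Shou \cite{Shou}. There the rotations are part of the construction. In physics, the idea that a small perturbation produces such rotations goes back to Deutsch \cite{Deutsch}; see also \cite{FK}. We have not found the total variation argument in the literature.

As in \cite{MV}, the unperturbed spectrum is controlled by the variance of a lattice point count in a thin annulus. We bound it by Kendall's Fourier method \cite{Kendall}; see \cite{CLM,CGG} for finer results on annuli. For small noise we follow \cite{vSW,MV} in examining a diagonal resolvent entry, but we replace the flow by one Gaussian integration by parts, a standard device \cite{PS}. The invariance under diagonal phases, which \cite{MV} use for non-convergence, serves here for both parts. No result of \cite{MV} is assumed. Beyond elementary facts, we quote only Weyl's inequality, the bound $\ev\|W_N\|=O(1)$ and van der Corput's lemma.

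\subsection{Open problems}

Write $\sigma$ for the noise level $n^{-\gamma}$ and $r$ for the half-width $n^{-\delta}$ of the window. The proofs below apply whenever $r\to0$, $\sigma/r\to0$ and $n^2r\to\infty$. They give (i) if $\sigma n\to\infty$, and (ii) if $\sigma n\log n\to0$. They do not address the following questions.

\begin{problem}
What is the limit of $\Xi_n$ when $\sigma n$ is a positive constant?
\end{problem}

\begin{problem}
Is there an equally short proof of convergence for windows narrower than $\sigma$?
\end{problem}

\section{Statements of two general perturbation bounds}\label{s:general}

Let $D=\diag(d_1,\dots,d_N)$ be a deterministic real matrix, and let $\sigma>0$ and $W=W_N$. The matrix $H=D+\sigma W$ has a density, so its spectrum is almost surely simple. Denote its eigenvalues by $\lambda_1,\dots,\lambda_N$ and its unit eigenvectors by $v_1,\dots,v_N$. The first bound is used for large noise and the second for small noise.

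\begin{theorem}[Mixing within a cluster]\label{t:mix}
Let $B$ be a set of $b$ indices such that the $d_j$, $j\in B$, lie in an interval of length $h$. Then for any numbers $f_j\in[-1,1]$,
\[\ev\sum_{k=1}^N\Big|\sum_{j\in B}f_j|v_k(j)|^2\Big|\le\Big|\sum_{j\in B}f_j\Big|+\sqrt b+\frac{b^{3/2}h\sqrt N}{\sigma}.\]
\end{theorem}

\begin{theorem}[Concentration in energy]\label{t:conc}
For every index $j$ and every $\eta>0$,
\[\ev\sum_{k:\,|\lambda_k-d_j|\ge\eta}|v_k(j)|^2\le\frac{2\sigma^2}{\eta N}\,\ev\sum_{k=1}^N\frac1{|\lambda_k-d_j-i\eta|}.\]
\end{theorem}

\section{Preliminaries}

In the setting of Theorem~\ref{t:main} we write $N=n^2$, $\sigma=n^{-\gamma}$ and $r=n^{-\delta}$, and we always take $n$ large. The letter $C$ stands for positive constants that may depend on $E,\gamma,\delta$ and on a test function, but not on $n$.

\subsection{Plane waves and the Gaussian wave}

Let $\T=\mathbb R/2\pi\Z$, and define the energy function on $\T^2$ and the random set of momenta by
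\[\omega(\theta)=2\cos\theta_1+2\cos\theta_2,\qquad
\Lambda=\Big\{\tfrac{2\pi}n(j_1+c_1,\,j_2+c_2):0\le j_1,j_2<n\Big\}.\]
The functions $x\mapsto e^{i\theta\cdot x}/n$, $\theta\in\Lambda$, form an orthonormal eigenbasis of $A_n$ with eigenvalues $\omega(\theta)$. The GUE is invariant under unitary conjugation. So in this basis our matrix becomes
\[H=D+\sigma W,\qquad D=\diag(\omega(\theta))_{\theta\in\Lambda},\]
where $W$ is a GUE matrix independent of $\Lambda$. We use the notation of Section~\ref{s:general}, and list the $m$ eigenvalues in $(E\pm r)$ first. Then
\begin{equation}\label{e:u}
u_k(x)=\sum_{\theta\in\Lambda}v_k(\theta)e^{i\theta\cdot x},\qquad x\in\{1,\dots,n\}^2.
\end{equation}
By Weyl's inequality, $\Lambda$ can be enumerated so that the first bound below holds. The second follows from $\sup_N\ev\|W_N\|<\infty$, see \cite[Section 2.3]{Tao}, and from $\delta<\gamma$:
\begin{equation}\label{e:weyl}
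\max_{k\le N}|\lambda_k-\omega(\theta^{(k)})|\le\sigma\|W\|,\qquad\quad \ev\,\sigma\|W\|/r\to0.
\end{equation}

The critical values of $\omega$ are $0$ and $\pm4$. For $0<|s|<4$ let $\Gamma_s=\{\omega=s\}$, and for smooth $f$ on $\T^2$ let
\[\varrho_f(s)=\frac1{4\pi^2}\int_{\Gamma_s}\frac{f}{|\nabla\omega|}\,d\ell,\qquad\varrho=\varrho_1,\]
where $d\ell$ is arc length. These functions are smooth in $s$, and $\varrho>0$. By the coarea formula, $\varrho_f$ is the density of the image of $f\,d\theta/4\pi^2$ under $\omega$. The formula $\nu(f)=\varrho_f(E)/\varrho(E)$ defines a probability measure $\nu$ on $\T^2$ without atoms. The Fourier transform turns the adjacency operator of $\Z^2$ into multiplication by $\omega$, so
\begin{equation}\label{e:cov}
\ev Z_E(x)\overline{Z_E(y)}=\int e^{i\theta\cdot(x-y)}\,\nu(d\theta).
\end{equation}
For finitely supported $q:\Z^2\to\C$ put
\[\chi_q(u)=\exp\Big(i\Re\sum_xq(x)u(x)\Big),\qquad Q(\theta)=\sum_xq(x)e^{i\theta\cdot x}.\]
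Then \eqref{e:cov} gives $\ev\chi_q(Z_E)=\exp(-\nu(|Q|^2)/4)$.

\subsection{Random phases}

Let $J_0(x)=\ev e^{ix\cos\phi}=\ev\cos(x\cos\phi)$, where $\phi$ is uniform on $\T$. Taylor's bounds for the cosine give $1-x^2/4\le J_0(x)\le(1-x^2/8)^2$. It follows that
\begin{equation}\label{e:bessel}
|J_0(x)-e^{-x^2/4}|\le x^4\quad(x\in\mathbb R),\qquad\quad
0<J_0(x)\le e^{-x^2/4-x^4/64}\quad(|x|\le1).
\end{equation}
The next lemma shows that in both regimes only the moduli $|v_k(\theta)|$ matter.

\begin{lemma}\label{l:phases}
For fixed $q$ and large $n$, on the event $m\ge1$,
\[\ev\bigg[\Big|\Xi_n(\chi_q)-\frac1m\sum_{k=1}^m\prod_{\theta\in\Lambda}J_0\big(|Q(\theta)v_k(\theta)|\big)\Big|^2\,\bigg|\,m\bigg]\le\frac{2\|Q\|_\infty^2}m.\]
\end{lemma}

\begin{proof}
Let $U=\diag(e^{i\phi_\theta})$, where the $\phi_\theta$ are uniform on $\T$ and independent of each other and of everything else. Given $\Lambda$, the matrices $UHU^*$ and $H$ have the same law. So we may replace each $v_k$ by $Uv_k$. This changes neither $m$ nor the products of Bessel functions. For large $n$, formula \eqref{e:u} applies on $o_n+\operatorname{supp}q$, so $\Xi_n(\chi_q)$ becomes
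\[F(\phi)=\frac1m\sum_{k=1}^me^{iy_k},\qquad y_k=\Re\sum_{\theta\in\Lambda}e^{i\phi_\theta}e^{i\theta\cdot o_n}Q(\theta)v_k(\theta).\]
Condition on everything except $\phi$. By independence, the mean of $F$ is the average of products in the statement. With the real numbers $t_k=-\sin y_k$ we have
\[\frac{\partial\,\Re F}{\partial\phi_\theta}=\frac1m\Re\Big(ie^{i\phi_\theta}e^{i\theta\cdot o_n}Q(\theta)\sum_{k=1}^mt_kv_k(\theta)\Big).\]
Since the $v_k$ are orthonormal, $|\nabla\Re F|^2\le\|Q\|_\infty^2m^{-2}\sum_kt_k^2\le\|Q\|_\infty^2/m$. The same holds for $\Im F$. Finally, every smooth real function $g$ of $\phi$ satisfies $\Var g\le\ev|\nabla g|^2$, as its Fourier series shows.
\end{proof}

\section{The spectrum of the torus}

Fix a compact interval $I_0\subset(-4,4)\setminus\{0\}$ with $E$ in its interior. For an interval $I\subset I_0$ and a smooth real function $f$ on $\T^2$, let
\[X_I(f)=\sum_{\theta\in\Lambda:\ \omega(\theta)\in I}f(\theta),\qquad X_I=X_I(1).\]

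\begin{lemma}\label{l:lattice}
We have $\ev X_I(f)=N\int_I\varrho_f(s)\,ds$ and $\Var X_I(f)\le CN|I|$, uniformly in $I\subset I_0$.
\end{lemma}

\begin{proof}
For $s>0$, the set $\Gamma_s$ is a simple closed curve in $(-\pi,\pi)^2$, and $\Gamma_{-s}$ is its translate by $(\pi,\pi)$. Its curvature is
\[\kappa=\frac{8\,|\cos\theta_1\sin^2\theta_2+\cos\theta_2\sin^2\theta_1|}{|\nabla\omega|^3}=\frac{4|s|\,(1-\cos\theta_1\cos\theta_2)}{|\nabla\omega|^3},\]
which is bounded away from zero for $s\in I_0$. Hence, for $g$ smooth near $\omega^{-1}(I_0)$, we have the classical estimate
\begin{equation}\label{e:decay}
\Big|\int_{\Gamma_s}g\,e^{-i\xi\cdot\theta}\,d\ell\Big|\le C|\xi|^{-1/2},\qquad s\in I_0,\quad\xi\in\Z^2\setminus\{0\}.
\end{equation}
To see that it is uniform in $s$, recall van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}. If $\psi$ is real and $|\psi^{(p)}|\ge t$ on an interval, where either $p=2$, or $p=1$ and $\psi'$ is monotone, then $|\int ge^{i\psi}|\le Ct^{-1/p}(\|g\|_\infty+\|g'\|_1)$. Cut $\Gamma_s$ into eight arcs at the points where the angle $\alpha$ between the tangent and $\xi$ is a multiple of $\pi/4$. In arc length, the phase $\psi=-\xi\cdot\theta$ has $|\psi'|=|\xi\cos\alpha|$ and $|\psi''|=\kappa|\xi\sin\alpha|$. So one of the two cases applies on each arc with $t=|\xi|/C$.

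Let $\Omega=\omega^{-1}(I)$ and $\hat f_I(\xi)=\frac1{4\pi^2}\int_\Omega fe^{-i\xi\cdot\theta}d\theta$. The coarea formula and \eqref{e:decay} give $|\hat f_I(\xi)|\le C|I||\xi|^{-1/2}$. By the divergence theorem, with $\mathbf n=\pm\nabla\omega/|\nabla\omega|$ the outer normal,
\[i|\xi|^2\int_\Omega fe^{-i\xi\cdot\theta}d\theta=\xi\cdot\int_\Omega\nabla f\,e^{-i\xi\cdot\theta}d\theta-\xi\cdot\int_{\partial\Omega}f\mathbf n\,e^{-i\xi\cdot\theta}d\ell.\]
Both integrals on the right are $O(|\xi|^{-1/2})$ by the bounds just proved. Thus
\[|\hat f_I(\xi)|\le C|\xi|^{-1/2}\min\big(|I|,|\xi|^{-1}\big).\]

As a function of $(c_1,c_2)\in\mathbb R^2/\Z^2$, the sum $X_I(f)$ has Fourier coefficients $N\hat f_I(np)$, $p\in\Z^2$. The coefficient at $p=0$ is the mean. There are $8l$ points with $\|p\|_\infty=l$, so by Parseval's identity
\[\Var X_I(f)=N^2\sum_{p\ne0}|\hat f_I(np)|^2\le Cn^3\sum_{l\ge1}\min\Big(|I|,\frac1{nl}\Big)^2\le Cn^3\int_0^\infty\min\Big(|I|,\frac1{nx}\Big)^2dx.\]
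The last integral equals $2|I|/n$.
\end{proof}

\begin{corollary}\label{c:count}
With probability tending to one, $Nr/C\le m\le CNr$. In particular, $m\to\infty$ in probability.
\end{corollary}

\begin{proof}
By \eqref{e:weyl}, $X_{(E\pm r/2)}\le m\le X_{(E\pm2r)}$ with probability tending to one. Both bounds have mean of order $Nr\to\infty$ and variance $O(Nr)$.
\end{proof}

\section{Large perturbations}

\subsection{Mixing -- the proof of Theorem~\ref{t:mix}}

We may assume $b\ge1$. Let $S(H)$ be the sum inside the expectation. Since $\sum_k|v_k(j)|^2=1$ for every $j$, we have $0\le S\le b$.

Obtain $D'$ from $D$ by moving all $d_j$, $j\in B$, to the midpoint of the interval, and let $H'=D'+\sigma W$. The Gaussian laws of $H$ and $H'$ differ only in the means of $b$ diagonal entries. Each of these has standard deviation $\sigma/\sqrt N$ and is shifted by at most $h$. The total variation distance between a standard Gaussian vector and its translate by $y$ is at most $|y|$. Therefore
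\[\ev S(H)\le\ev S(H')+b\cdot\frac{\sqrt b\,h\sqrt N}\sigma.\]

Let $U$ be an independent Haar unitary on $\C^B$, extended by the identity on the other coordinates. It commutes with $D'$, so $UH'U^*$ has the law of $H'$. Its eigenvectors are $Uv_k'$, where the $v_k'$ are those of $H'$. Given $H'$, the restriction of $Uv_k'$ to $B$ has the law of $\|v'_k|_B\|\,w$, where $w$ is uniform on the unit sphere of $\C^B$. Also, $\sum_k\|v_k'|_B\|^2=b$. Using $\ev|w_j|^2|w_l|^2=(1+\mathbf 1_{j=l})/(b(b+1))$, we get
\[\ev S(H')=b\,\ev\Big|\sum_{j\in B}f_j|w_j|^2\Big|\le b\,\bigg(\frac{(\sum_{j\in B} f_j)^2+\sum_{j\in B} f_j^2}{b(b+1)}\bigg)^{1/2}\le\Big|\sum_{j\in B}f_j\Big|+\sqrt b.\tag*{\qed}\]

\subsection{Application to the torus}

The momentum distribution of $v_k$ is the probability measure $\mu_k=\sum_{\theta\in\Lambda}|v_k(\theta)|^2\delta_\theta$ on $\T^2$. Let $M_k=\max_\theta|v_k(\theta)|^2$ be the mass of its largest atom.

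\begin{proposition}\label{p:large}
Let $\gamma<1$. For every smooth real function $f$ on $\T^2$,
\[\frac1m\sum_{k=1}^m|\mu_k(f)-\nu(f)|\to0\qquad\text{and}\qquad\frac1m\sum_{k=1}^mM_k\to0\qquad\text{in probability.}\]
\end{proposition}

\begin{proof}
We may assume $\nu(f)=0$ and $|f|\le1$. Since $\sqrt{\sigma n}=o(Nr)$, we can partition $(E\pm2r)$ into intervals of equal length $h=K/N$, with $K\sim\sqrt{\sigma n}\to\infty$. Let $I$ be one of them. As $\varrho_f(E)=0$, Lemma~\ref{l:lattice} gives
\[\ev|X_I(f)|\le C(Kr+\sqrt K),\qquad\ev X_I^2\le CK^2.\]
Condition on $\Lambda$ and apply Theorem~\ref{t:mix} to $B=\Lambda\cap\omega^{-1}(I)$, for which $b=X_I$. Averaging over $\Lambda$ and using Jensen's inequality, we get
\[\ev\sum_{k=1}^N|\mu_k(f\mathbf 1_{\omega\in I})|\le C\Big(Kr+\sqrt K+\frac{K^{5/2}}{\sigma n}\Big)\le CK\big(r+K^{-1/2}\big).\]
There are $4Nr/K$ intervals, so
\[\ev\sum_{k=1}^N|\mu_k(f\mathbf 1_{|\omega-E|<2r})|\le CNr\big(r+K^{-1/2}\big)=o(Nr).\]
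The remaining momenta carry little mass. Indeed, for $k\le m$ the equation $(D-\lambda_k)v_k=-\sigma Wv_k$ gives
\[\mu_k(|\omega-E|\ge2r)\le r^{-2}\|(D-\lambda_k)v_k\|^2\le(\sigma\|W\|/r)^2.\]
The first claim now follows from \eqref{e:weyl} and Corollary~\ref{c:count}.

For the second, let $\varepsilon>0$. Since $\nu$ has no atoms and $\T^2$ is compact, there are finitely many smooth functions $f_j\ge0$ with $\nu(f_j)\le\varepsilon$ and $\max_jf_j\ge1$ everywhere. Then $M_k\le\max_j\mu_k(f_j)\le\varepsilon+\sum_j|\mu_k(f_j)-\nu(f_j)|$, and the first claim applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Fix $q$. We compare products factor by factor, using \eqref{e:bessel} and the fact that all factors have modulus at most one:
\[\Big|\prod_{\theta\in\Lambda}J_0\big(|Q(\theta)v_k(\theta)|\big)-e^{-\mu_k(|Q|^2)/4}\Big|\le\sum_{\theta\in\Lambda}|Q(\theta)v_k(\theta)|^4\le\|Q\|_\infty^4M_k.\]
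Proposition~\ref{p:large} with $f=|Q|^2$, Lemma~\ref{l:phases} and Corollary~\ref{c:count} now give
\[\Xi_n(\chi_q)\to e^{-\nu(|Q|^2)/4}=\ev\chi_q(Z_E)\qquad\text{in probability}.\]
Let $V\subset\Z^2$ be finite, and let $g$ be smooth and compactly supported on $\C^V$. By Fourier inversion, $g$ is an integral of the functions $\chi_q$, $q\in\C^V$, against an integrable weight. Dominated convergence gives $\ev|\Xi_n(g)-\ev g(Z_E)|\to0$. Countably many such $g$ determine weak convergence of probability measures on $\C^{\Z^2}$, so the claim follows.
\end{proof}

\section{Small perturbations}

\subsection{Concentration -- the proof of Theorem~\ref{t:conc}}

Let $z=d_j+i\eta$ and $G=(H-z)^{-1}$. The $(j,j)$ entry of the identity $(H-z)G=I$ reads $1+i\eta G_{jj}=\sigma\sum_lW_{jl}G_{lj}$. Gaussian integration by parts gives
\[\ev\,W_{jl}G_{lj}=\frac1N\ev\frac{\partial G_{lj}}{\partial W_{lj}}=-\frac\sigma N\ev\,G_{ll}G_{jj}.\]
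Hence $\ev(1+i\eta G_{jj})=-\frac{\sigma^2}N\ev(G_{jj}\Tr G)$. On the left side,
\[\Re(1+i\eta G_{jj})=\sum_{k=1}^N|v_k(j)|^2\frac{(\lambda_k-d_j)^2}{(\lambda_k-d_j)^2+\eta^2}\ge\frac12\sum_{k:\,|\lambda_k-d_j|\ge\eta}|v_k(j)|^2.\]
On the right side, $|G_{jj}|\le1/\eta$ and $|\Tr G|\le\sum_k|\lambda_k-z|^{-1}$.\qed

\subsection{Application to the torus}

\begin{proposition}\label{p:small}
Let $\gamma>1$. For every $\varepsilon>0$ there is $a>0$ such that for all large $n$,
\[\pr\Big(\frac1m\sum_{k=1}^mM_k\ge a\Big)\ge1-\varepsilon.\]
\end{proposition}

\begin{proof}
Let $K$ be a large constant, $\eta=K/N$ and $L=\lfloor r/(3\eta)\rfloor$. Place $L$ intervals of length $\eta$ in $(E\pm r/2)$, separated by gaps of length $2\eta$. For each of these intervals $I$ with $X_I>0$, pick one $\theta\in\Lambda$ with $\omega(\theta)\in I$. This gives a set $P\subset\Lambda$, which we choose as a function of $\Lambda$ alone. By Lemma~\ref{l:lattice} and Chebyshev's inequality, $\pr(X_I=0)\le C/K$, with $C$ independent of $K$. By Markov's inequality, we can fix $K$ so that
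\begin{equation}\label{e:P}
\pr(|P|<L/2)\le\varepsilon/2.
\end{equation}
The intervals $(\omega(\theta)\pm\eta)$, $\theta\in P$, are disjoint and lie in $(E\pm r)$. Therefore
\begin{equation}\label{e:Y}
\sum_{k=1}^mM_k\ge\sum_{\theta\in P}\ \sum_{k:\,|\lambda_k-\omega(\theta)|<\eta}|v_k(\theta)|^2=|P|-Y,\qquad
Y=\sum_{\theta\in P}\ \sum_{k:\,|\lambda_k-\omega(\theta)|\ge\eta}|v_k(\theta)|^2.
\end{equation}
Theorem~\ref{t:conc}, applied conditionally on $\Lambda$, gives
\[\ev Y\le\frac{2\sigma^2}K\,\ev\sum_{k=1}^NR(\lambda_k),\qquad R(x)=\sum_{\theta\in P}\frac1{|x-\omega(\theta)-i\eta|}.\]
The energies $\omega(\theta)$, $\theta\in P$, are $2\eta$-separated, so comparison with the harmonic series gives $R(x)\le C\eta^{-1}\log n\le CLr^{-1}\log n$ for all real $x$. If $|x-E|\ge r$, then also $R(x)\le2L/|x-E|$. Combining the two bounds and then using \eqref{e:weyl}, we get
\[R(\lambda_k)\le\frac{CL\log n}{r+|\lambda_k-E|}\le\frac{CL\log n}{r+|\omega(\theta^{(k)})-E|}\Big(1+\frac{\sigma\|W\|}r\Big).\]
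Now sum over $k$ and take expectations. The matrix $W$ is independent of $\Lambda$, and $\Lambda$ has uniform intensity on $\T^2$. Since $\varrho$ is a probability density that is bounded near $E$,
\[\ev Y\le C\sigma^2L\log n\cdot N\int\frac{\varrho(s)\,ds}{r+|s-E|}\le CL(\sigma n\log n)^2=o(L).\]
By \eqref{e:P}, \eqref{e:Y} and Corollary~\ref{c:count}, for large $n$ we have $\sum_{k\le m}M_k\ge L/4$ and $m\le CKL$ with probability at least $1-\varepsilon$. Take $a=1/(4CK)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Let $q$ be the indicator of the origin, so that $Q=1$. Then
\[\Re\,\Xi_n(\chi_q)=\frac1m\sum_{k=1}^m\cos\Re u_k(o_n),\qquad\ev\cos\Re Z_E(0)=e^{-1/4}.\]
Since $v_k$ is a unit vector, the second bound in \eqref{e:bessel} gives
\[\prod_{\theta\in\Lambda}J_0(|v_k(\theta)|)\le e^{-1/4-M_k^2/64}\le e^{-1/4}-\frac{M_k^2}{200}.\]
Apply Proposition~\ref{p:small} with $\varepsilon/2$, and call the resulting constant $a_0$. On the event of that proposition, the average of $M_k^2$ over $k\le m$ is at least $a_0^2$. By Lemma~\ref{l:phases} and Corollary~\ref{c:count}, for large $n$ we therefore have $\Re\,\Xi_n(\chi_q)\le e^{-1/4}-a_0^2/400$ with probability at least $1-\varepsilon$.
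\end{proof}

\end{document}
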